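\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{An explicit bound for the Oberwolfach and Hamilton-Waterloo problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Oberwolfach problem has a solution for every $2$-factor of order at least $10^{50}$. Until now, solvability for all large orders was known only beyond an unspecified threshold. The same bound holds for the Hamilton-Waterloo problem, with arbitrary $2$-factors and arbitrary multiplicities. The proof uses classical designs and random greedy choices.
\end{abstract}

\section{Introduction}

A {\it $2$-factor} of a graph is a spanning subgraph all of whose degrees are $2$, and a {\it $2$-factorization} is a partition of the edges into $2$-factors. We write $K_n^*$ for $K_n$ when $n$ is odd. When $n$ is even, $K_n^*$ stands for either $K_n-I$ or $K_n+I$, the complete graph with a $1$-factor $I$ removed or doubled.

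Let $F$ be a $2$-regular graph of order $n$. The {\it Oberwolfach problem} OP$(F)$, posed by Ringel in 1967, asks for a $2$-factorization of $K_n$ or $K_n-I$ into copies of $F$. The {\it Hamilton-Waterloo problem} asks for one with $\alpha$ copies of a graph $F$ and $\beta$ copies of a graph $F'$. Four instances of OP$(F)$ have no solution, and there are no other exceptions of order at most $100$; see \cite{BDL}. The main infinite families are the following. A survey is given in \cite{BDT}.

\begin{theorem}{\rm(\cite{ABHMS,ASSW,BD,BS,H,HS,T1,T2})}
Apart from the four exceptions, {\rm OP}$(F)$ has a solution if all cycles of $F$ have the same length, if $F$ is bipartite, if $F$ has two cycles, if one cycle is sufficiently long in terms of the others, or if $n$ belongs to a certain infinite set of primes and doubled primes.
\end{theorem}

The Hamilton-Waterloo problem has possible exceptions even when each factor has cycles of a single length. For example, Wang and Cao \cite{WC} use almost resolvable cycle systems to treat the lengths $k$ and $2kt+1$ in order $k(2kt+1)$, and several small multiplicities are left open there. For large orders both problems were settled by Glock, Joos, Kim, K\"uhn and Osthus, and in greater generality by Keevash and Staden.

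\begin{theorem}{\rm(\cite{GJKKO,KS})}\label{known}
There is an $n_0$ such that, for $n\ge n_0$, the graph $K_n$ ($n$ odd) or $K_n-I$ ($n$ even) can be decomposed into any list of $2$-factors of the appropriate length.
\end{theorem}

These proofs rest on Keevash's general existence theory for designs and give no value of $n_0$. The lack of an explicit bound is pointed out in \cite{BDT,T2}. Our main result supplies one.

\begin{theorem}\label{main}
Let $n\ge10^{50}$, let $K_n^*$ have degree $2d$, and let $F_1,\dots,F_d$ be $2$-regular graphs of order $n$ which fall into $\tau\le10^{-12}n^{1/4}$ isomorphism classes. Then $K_n^*$ has a $2$-factorization whose $i$th factor is isomorphic to $F_i$.
\end{theorem}

\begin{corollary}
Every instance of the Oberwolfach problem or the Hamilton-Waterloo problem of order at least $10^{50}$ has a solution.
\end{corollary}

We first construct $2$-factors of the correct types which cover most pairs once, but miss some pairs and cover some twice. The error is a sum of alternating $4$-cycles. Each of these is removed by interchanging two vertices in three of the factors, which changes no cycle length. The unwanted effects of the three interchanges cancel because the edges involved lie on a $3\times3$ grid of lines in an affine plane.

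Several ingredients have earlier sources. Lemma~\ref{blow} is in the spirit of H\"aggkvist's doubling lemma \cite{H} and Rees's product constructions \cite{R}. The use of chains of octahedra to produce closed trails is due to Balister \cite{B}; we prove the version we need. Working with signed edges goes back to Graver and Jurkat \cite{GJ} and Wilson \cite{W}, and the exchanges used to embed a factor follow Sauer and Spencer \cite{SS}.

\section{Preliminary}

We use four published results.

\begin{theorem}\label{cited}
$(i)$ {\rm(\cite{RS})} If $v\equiv z\equiv3\pmod6$ and $v\ge3z$, there is a Kirkman triple system of order $v$ with a Kirkman subsystem of order $z$.\\
$(ii)$ {\rm(\cite{Br})} There are $30$ mutually orthogonal Latin squares of every order greater than $65278$.\\
$(iii)$ {\rm(\cite{S})} For $x\ge2010760$ there is a prime between $x$ and $x+x/16597$.\\
$(iv)$ {\rm(Steiner triple systems and \cite{FH})} If $3\mid h$, then $K_h^*$ decomposes into triangles.
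\end{theorem}

Let $w$ be a prime power and let $G$ be a simple $2w$-regular graph decomposed into closed trails. A {\it position} is a passage of a trail through a vertex, so each vertex carries $w$ positions. Joining consecutive positions gives a $2$-regular graph $B$ whose cycle lengths are the lengths of the trails. Let $G[w]$ be the graph on $V(G)\times\F_w$ in which $(U,i)$ and $(U',j)$ are adjacent when $UU'\in E(G)$.

\begin{lemma}\label{blow}
Give each vertex $U$ a linear form $\lambda_U$ on $\F_w^2$, so that adjacent vertices have independent forms. Give the positions $\pi$ at each vertex distinct offsets $o(\pi)\in\F_w$. For $\xi\in\F_w^2$, let $B_\xi$ be the copy of $B$ in which a position $\pi$ at $U$ is occupied by $(U,\lambda_U(\xi)+o(\pi))$. Then the graphs $B_\xi$ form a $2$-factorization of $G[w]$. For each position, two of them agree there and differ at both neighbouring positions.
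\end{lemma}

\noindent{\it Proof:} Each $B_\xi$ uses every vertex once. An edge $UU'$ of $G$ corresponds to one edge of $B$, and $\xi\mapsto(\lambda_U(\xi),\lambda_{U'}(\xi))$ is a bijection. So every edge of $G[w]$ is used once. For the last assertion take $\xi\ne\xi'$ with $\lambda_U(\xi)=\lambda_U(\xi')$. \qed

\medskip

A {\it chain} is a union of octahedra $O_1,\dots,O_N$. Each is a $K_{2,2,2}$ with a left pair $\{a,a'\}$, a right pair $\{b,b'\}$ and an apex pair $\{c,c'\}$. The right pair of $O_k$ is the left pair of $O_{k+1}$, and there are no other identifications. In a decomposition into closed trails, $O_k$ {\it turns} if some trail passes through one of its apex vertices between its left pair and its right pair.

\begin{lemma}\label{chain}
Take a list of integers, each at least $3$, with sum $12N-\delta$, where $\delta\ge28$. Suppose that every integer up to $16$ occurs a multiple of $12$ times. Then the chain decomposes into closed trails of the listed lengths and some additional closed trails, so that:\\
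$(i)$ the last $\delta/12+4$ octahedra contain all additional trails, and also an edge of the trail belonging to any one preassigned entry greater than $16$;\\
$(ii)$ for each $k\le N-4$, at least one of $O_k$, $O_{k+4}$ turns.
\end{lemma}

\noindent{\it Proof:} We fill the chain from the left. The entries equal to $5$ come first, twelve to every five octahedra. Decompose the first three of the five into the paths
\[
\begin{array}{ll}
O_1:& bacb',\ bca'b',\ ba'c'b',\ bc'ab';\\
O_2:& aba',\ ab'a',\ aca',\ ac'a',\ bcb',\ bc'b';\\
O_3:& acba',\ ab'ca',\ bac'b',\ bc'a'b',
\end{array}
\]
and let $O_4,O_5$ be the mirror images of $O_2,O_1$. At each common pair, join paths of length $2$ to paths of length $3$. This gives twelve trails of length $5$, and $O_1,O_3,O_5$ turn. All later octahedra will turn, so $(ii)$ holds.

For the other trails we first decide the {\it share} of each trail in each octahedron, that is, how many edges it receives there. Every share will be at least $3$, and the shares of a trail will lie in consecutive octahedra. For $\ell\in\{3,4,6,8,9,12,15,16\}$, lay the trails of length $\ell$ end to end and cut after every $12$ edges. For the other lengths up to $16$ use the following patterns, in which $A_4$ means that trail $A$ has share $4$. The last entry is half of the middle octahedron, and the pattern continues with its mirror image on new trails.
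\[
\begin{array}{rl}
7:&A_4B_4C_4\mid A_3B_3C_3D_3\mid D_4E_4F_4\mid E_3F_3\\
10:&A_7B_5\mid A_3B_5C_4\mid C_6\\
11:&A_8B_4\mid A_3B_4C_5\mid B_3C_6D_3\mid D_8E_4\mid E_7F_5\mid F_6\\
13:&A_9B_3\mid A_4B_5C_3\mid B_5C_7\mid C_3D_9\mid D_4E_8\mid E_5F_7\mid F_6\\
14:&A_6B_6\mid A_8B_4\mid B_4C_8\mid C_6
\end{array}
\]
Next come the entries greater than $16$, with the preassigned one last. They are followed by one additional entry in $[17,28]$ that makes their sum divisible by $12$. Suppose the current trail still needs $x\ge3$ edges. If $x=12$ or $x\ge15$, give it the next octahedron. If $x\le9$, give it and the following trail the shares $(x,12-x)$. Otherwise give these two trails the shares $(7,5)$ and then $(x-7,19-x)$. Finally, fill the remaining octahedra with additional triangles. This gives $(i)$.

To realize the shares, write each as a union of cycles from one of the following decompositions. Every partition of $12$ into parts at least $3$ arises in this way.
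\[
\begin{array}{ll}
\mathcal D_1:&(a,b,c),\ (a,b',c'),\ (a',b,c'),\ (a',b',c);\\
\mathcal D_2:&(a,b,a',b'),\ (a,c,b,c'),\ (a',c,b',c');\\
\mathcal D_3:&(a,b,c),\ (a',c,b',c'),\ (a,c',b,a',b').
\end{array}
\]
In each decomposition the cycles meet pairwise, and each meets both the left and the right pair. In $\mathcal D_2$ and $\mathcal D_3$, any two cycles have distinct representatives in the left pair, and also in the right pair. In $\mathcal D_1$, two triangles agree in exactly one of the three pairs. So there we can assign the triangles so that two given shares have distinct representatives on the left, and two given shares have distinct representatives on the right. Interchanging $a$ and $a'$ where necessary, we can therefore make the consecutive shares of each trail meet, provided at most two trails cross each common pair.

Three trails cross only in the pattern for $7$, between $\mathcal D_2$ and $\mathcal D_1$. There the three $4$-cycles contain, respectively, both vertices, the first vertex and the second vertex of the common pair. They can thus be matched with any three of the triangles.

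The edges given to each trail now form a connected graph with even degrees, and we take an Euler circuit of it. Every cycle through $c$ in the $\mathcal D_i$ passes between the left and right pairs. So an octahedron can fail to turn only if one circuit contains both $aca'$ and $bcb'$. In that case reverse the part of the circuit between its two visits to $c$. This makes the octahedron turn and affects no other passage. \qed

\medskip

An {\it array} on a set $L$ is a set of rows $(y_0,\dots,y_{16})\in L^{17}$, including all constant rows, such that any two coordinates take each pair of values exactly once. A non-constant row has distinct entries. By Theorem~\ref{cited}$(ii)$, an array exists when $|L|>65278$. A {\it request} on $L$ prescribes four distinct values, one for coordinate $0$ and three for other specified coordinates.

\begin{lemma}\label{array}
Let $|L|>65278$. Suppose that a sequence of requests involves at most $|L|/10$ elements of $L$, and that each request has at most one element in common with the union of the earlier ones. Then some array on $L$ satisfies the requests in distinct non-constant rows.
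\end{lemma}

\noindent{\it Proof:} Take any array on a set of $|L|$ symbols, and assign symbols to the elements of $L$ injectively, one request at a time. We may assume that exactly one element of the current request already has a symbol. There are $|L|-1$ non-constant rows with this symbol in the required coordinate. At most $3|L|/10$ of them have a used symbol in one of the other three coordinates, and at most $|L|/10$ were chosen before. Choose any other row, and give its symbols to the three new elements. At the end, extend the assignment to a bijection. \qed

\section{The initial $2$-factors}

Assume the hypotheses of Theorem~\ref{main}, and put $w=256$ and $W=w^2$. Let $m\equiv3\pmod6$ be the largest integer for which $h=n-2Wm$ is at least $2\tau W+2$. Then $h\le15\tau W$. If $2s$ is the degree of $K_h^*$, then $d=mW+s$ and $s\ge\tau W$. Hence the list contains $m$ disjoint {\it teams}, each consisting of $W$ isomorphic graphs. We index the teams by $\Z_m$ and call the other $s$ graphs {\it special}.

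Put $t=8m$. Let $q$ be a prime with $\sqrt t\le q\le(1+1/16597)\sqrt t$, and put $\nu=q/10^{12}$. We have $q\ge\sqrt n/129$, and the hypotheses give
\begin{equation}\label{size}
t\ge0.999q^2,\qquad \nu\ge7\cdot10^{10},\qquad Wh\le4\nu,\qquad 2h^2\le q.
\end{equation}
The affine plane over $\F_q$ is partitioned by the parabolas $y=x^2+i$, each of which meets a line at most twice. Delete some whole parabolas and part of one more, leaving a set $S$ of $t$ points. Then $S$ contains a parabola and at least $0.999q$ points of every line.

\medskip\noindent{\bf Cells.} A {\it cell} is a set of $4w$ vertices. It is divided into two {\it halves}, and each half into two {\it quarters}. For each of the {\it colours} $1,\dots,16$ take $t$ cells indexed by $\Z_8\times\Z_m$. Their union $V$ has $2Wm$ vertices. The cells of each colour are also put in bijection with $S$, in a way specified in Section~4. We write $\bar v$ for the point belonging to a vertex $v\in V$. Each point then belongs to $W/4$ vertices.

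Let $z\equiv3\pmod6$ be the least integer with $zw\ge h$, and take a set $Z$ of $z$ further cells. Choose a set $H$ of $h$ vertices in their first quarters. The other vertices of these cells are {\it phantoms}; there are between $3h$ and $3h+24w$ of them. The vertex set of $K_n^*$ will be $V\cup H$. When $n$ is even, every edge of $I$ is taken inside $H$ or inside a cell of $V$.

\medskip\noindent{\bf Triangles.} Each team receives some triangles of cells, each with a distinguished side, its {\it base}. The remaining cell is its {\it apex}.

For team $r$ put $j_0=r+1$ and $j_i=(-1)^ir$ for $1\le i\le7$. In each colour the team receives the {\it spine triangles}
\[
\{(i,y),\ (i+1,y+j_i),\ (i+3,y+2j_i)\},\qquad i\in\Z_8,\ y\in\Z_m,
\]
with the first two cells as base. Since $\sum j_i=1$, the bases form a Hamilton cycle on the cells of that colour. Since $m$ is odd, the spine triangles of all teams cover exactly once each pair of cells lying in different {\it parts} $\{i,i+4\}\times\Z_m$ of the same colour.

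On the union of each part with $Z$, take a Kirkman triple system with a subsystem on $Z$. Exactly $m$ of its parallel classes contain no triple of the subsystem. Give one of these to each team, and call their triples {\it pendant triangles}. Such a triangle has at most one cell in $Z$, and we choose its base to avoid $Z$. Within a team, each cell of $V$ lies in three spine triangles and one pendant triangle, and each cell of $Z$ lies in $64$ pendant triangles.

\medskip\noindent{\bf Blocks.} For every line $L$ take an array on $L\cap S$. These arrays will be chosen only in Section~6. Their union, with each constant row taken once, is an array on $S$. A row $(y_0,\dots,y_{16})$ gives a {\it block of class $y_0$}, consisting of the cells of colour $i$ at $y_i$ for $1\le i\le16$. Each class partitions the cells of $V$, and two cells of different colours lie in exactly one block. Give eight classes to each team, and let $g(x)$ be the team with class $x$.

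Let $G_r$ be the graph on the quarters in which two quarters are adjacent if their cells are distinct and lie in a common triangle or block of team $r$. It is regular of degree $4(8+8\cdot15)=4\cdot128=2w$. The edges arising from spine and pendant triangles are called {\it stable}.

The cells of one colour can be properly coloured with nine linear forms, since each is adjacent to at most eight cells of its own colour. Use disjoint sets of pairwise independent forms for the $16$ colours, and one more form for $Z$. This needs $145\le w+1$ forms. It gives forms $\lambda_U$ as in Lemma~\ref{blow} which do not depend on the arrays.

\medskip\noindent{\bf The tour.} We now divide $G_r$ into {\it small triangles} of halves, each again with a base and an apex. A triangle with base $AB$ and apex $C$ gives the four small triangles with base $A_iB_j$ and apex $C_{i+j}$, where $i,j\in\Z_2$. Their bases form a $4$-cycle.

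For blocks we fix one model. Identify its $16$ cells with the affine plane of order $4$. On each line of that plane, label the eight halves by $\Z_8$ so that the halves of a cell differ by $4$. Take the small triangles with base $\{i,i+1\}$ and apex $i+3$. Fix an Euler circuit of the graph of bases which begins with the $8$-cycle $(0,1,\dots,7)$ of one line, where $0$ is a half of the cell of colour $1$. An {\it arrangement} of a block is an identification of its cells with those of the model that preserves colour $1$. The arrangements for constant rows are fixed once and for all.

We form a closed walk, the {\it tour}, which uses the base of every small triangle once. In each colour let $A^1,\dots,A^t$ be the Hamilton cycle of bases, starting at $(0,2r)$. Walk round $A^1_0A^2_0\cdots A^t_0A^1_0$, and then back along the paths $A_0^{k+1}A_1^kA_1^{k+1}A_0^k$. Splice in the $4$-cycle of each pendant triangle at a half with subscript $1$. Splice the circuit of each block into the walk of colour $1$, also at a half with subscript $1$, in a fixed order of the classes. Finally, splice the walks of colours $2,\dots,16$ into the circuit of one block with a constant row.

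The quarters of a small triangle span an octahedron. Reading the tour backwards, we obtain a chain and a homomorphism from it to $G_r$ that is bijective on edges. The last $h/2$ octahedra of the chain will be called its {\it tail}. They come from the first spine triangles of colour $1$. The cells of the $k$th of these have the form $(i,cr+e)$, where $c\in\{1,2,3,4\}$ and $i,c,e$ do not depend on $r$. Since $m$ is odd,
\begin{equation}\label{tail}
\text{for each $k$, a given cell lies in the $k$th one for at most three teams.}
\end{equation}

\medskip\noindent{\bf The factors.} Let $F$ be the type of team $r$. If $F$ has a cycle with length in $[4,24]$, remove one such cycle. If not, but $F$ has a longer cycle, shorten one by $8$ and make it the preassigned entry. Then remove at most $11$ further cycles of each length up to $16$, so that Lemma~\ref{chain} applies. Fewer than $1500$ vertices have been removed, so $3h\le\delta\le4h$. The additional trails therefore lie in the tail, as does an edge of the shortened trail.

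Fix this decomposition of the chain and carry it to $G_r$. Lemma~\ref{blow} now gives $W$ {\it initial factors} for the team. When choosing offsets, we first fix those of the positions incident with stable edges.

\begin{lemma}\label{initial}
$(i)$ The initial factors cover exactly once each pair of vertices of different colours, and each pair between $V$ and the cells of $Z$. They cover at most once each pair of the same colour in different cells, and they cover no other pairs.\\
$(ii)$ The arrays and arrangements do not affect the set of covered pairs, the graphs $B$, or the vertex occupying a position incident with a stable edge.\\
$(iii)$ In an initial factor, no vertex has two neighbours in $H$.\\
$(iv)$ Given three cells of a block with a non-constant row, the block can be arranged so that some position in the first cell has one neighbour in each of the other two.
\end{lemma}

\noindent{\it Proof:} Part $(i)$ follows from the construction. The place of a block in the tour is determined by its class and its cell of colour $1$, which gives $(ii)$. For $(iii)$, a cell of $V$ lies in only one pendant triangle of a team, and the two neighbours of a position lie in different quarters.

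For $(iv)$, consider the first eight small triangles of the model, which are consecutive in the tour. The cell of colour $1$ contains the apex of those numbered $1$ and $5$. It meets the base of those numbered $0$ and $4$, and it misses those numbered $2$ and $6$. By Lemma~\ref{chain}$(ii)$, one octahedron turns in each of these three pairs. An arrangement maps the appropriate one onto the given cells. \qed

\section{$2$-factors of order $n$}

We now change the initial factors into factors of the required types on $V\cup H$, and we add the special factors. The changes in this section and in Round~1 below delete only stable edges of the initial factors. By Lemma~\ref{initial}$(ii)$, they do not depend on the arrays and arrangements.

\medskip\noindent{\bf Hosts.} The edges inside $H$ will be placed in team factors. There are two cases.

{\bf Case 1:} At least half of the teams consist of triangle factors. Then $3\mid n$, so $3\mid h$. Let $\mathcal E$ be a decomposition of $K_h^*$ on $H$ into triangles. Call a team {\it suitable} if it consists of triangle factors.

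{\bf Case 2:} Otherwise, let $\mathcal E$ be the set of edges of $K_h^*$ on $H$. At each $u\in H$, divide the $2s$ edges into $s$ pairs. Call a team {\it suitable} if its type has a cycle of length at least $4$.

Assign to each $e\in\mathcal E$ a suitable team of its own. Assign to each $u\in e$ a pendant triangle $T(e,u)$ of that team which contains the cell of $u$. We require the following.
\begin{itemize}
\item No cell of $V$ lies in two of these triangles.
\item $T(e,u)$ and $T(e,v)$ have different colours when $u\ne v$.
\item In Case 2, $T(e,u)$ and $T(e',u)$ have different colours when $e,e'$ are paired at $u$.
\end{itemize}
Choose the colours first, and then choose the teams greedily. This is possible because, for a fixed cell of $Z$ and a fixed part, different teams use disjoint pairs of cells, so fewer than $7h^2<m/2$ teams are ever excluded. The chosen triangles contain at most $2h^2\le q$ cells of $V$. We now fix the bijections between cells and $S$ so that these cells lie at distinct points of a parabola.

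In the team of $e$, choose one factor, the {\it host}. Permute the first quarters of the cells of $Z$, in all factors of that team at once, so that each $u\in e$ occupies in the host an apex position of the second or third small triangle of $T(e,u)$. The two neighbours of $u$ then have both their edges inside $T(e,u)$.

\medskip\noindent{\bf Team factors.} In every team factor, delete the additional cycles and the phantoms. Restore the type $F$ by creating new positions: add the removed cycles, and subdivide an edge of the shortened cycle in the tail eight times. The new positions and the former positions of phantoms are called {\it open}. Vertices of $V$ which have lost their positions are called {\it loose}. The hosts are changed further.

In Case 1, let $e=uvx$. The host contains three triangles, one through each of $u,v,x$. Put $u,v,x$ on one of them and declare the other six positions open. Each former triangle $(u,a,a')$ gives a path $aua'$, which we call a {\it cherry} at $u$.

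In Case 2, let $e=uv$, and let $u$ and $v$ have neighbours $a,a'$ and $b,b'$ respectively. Move $a,u,v,b$ to four consecutive new positions, taken on the removed cycle of length at least $4$ or in the middle of the eight subdividing positions. These positions cease to be open, and the four vacated positions become open. The edges $ua'$ and $vb'$ are released. The two edges released at $u$ by a pair $e,e'$ form a {\it cherry} at $u$. In this case, call the edges $ab$ and the edges joining the ends of cherries {\it chords}. A chord has ends of different colours. Because of the parabola, no line contains the points of two chords.

In both cases every $u\in H$ has $s$ cherries, and the ends of all cherries are distinct.

\medskip\noindent{\bf Special factors.} Give each special factor one cherry at every $u\in H$. The edges of $K_n^*$ inside a cell of $V$ split into at most $4w$ perfect matchings. Deal these matchings to the special factors in cyclic order, cell after cell, skipping a factor if one of its cherries meets the cell. At most one factor is skipped for each cell.

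As $s\ge W$, each special factor receives disjoint edges and cherries covering at most $n/50$ vertices. Place them greedily on the graph $F_i$ at mutual distance at least $3$. The other positions are open, and the other vertices are loose.

\medskip\noindent{\bf Filling.} In each factor, put the loose vertices on the open positions. No open position is adjacent to a vertex of $H$, by Lemma~\ref{initial}$(iii)$. Each factor has at least $3h$ open positions, and a team factor has at most $4h$. We can arrange that:
\begin{itemize}
\item[$(*)$] the vertex on an open position lies at a different point from each of its neighbours, and the two neighbours lie in the same cell or at different points.
\end{itemize}
Indeed, suppose that neither neighbour is on an open position. Then the two have the same colour or lie at distinct points of the parabola, so their part of the condition holds. Any other violation is removed by exchanging an offending loose vertex with another loose vertex. At most $8(W/4)+5<3h$ choices fail to remove it or create a new one.

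\section{Three rounds of choices}

A {\it flag} is a pair $(P,L)$, where $P\in S$ lies on the line $L$. An edge $uv$ in $V$ is a {\it cross edge} if its ends have different colours and $\bar u\ne\bar v$. It lies {\it on} the line $L$ through $\bar u$ and $\bar v$, and it has the flags $(\bar u,L)$ and $(\bar v,L)$.

We shall {\it mark} certain cross edges, flags, and pairs (team, cell). Marking an edge also marks its flags. All chords are marked at the outset. A pair $(g,C)$ is marked as soon as a vertex of $C$ is an end of an edge deleted from or added to a factor of $g$, in Section~4 or in Round~1. We define three kinds of {\it load}:
\begin{itemize}
\item the load of a point is the number of marked flags at it, plus the number of marked pairs whose cell lies at it;
\item the load of a line is the number of marked flags on it;
\item the load of a team is the number of marked pairs containing it.
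\end{itemize}
Each step below has a set of possible choices, some of which are {\it valid}. Lemma~\ref{run} will show that valid choices can be made throughout.

\medskip\noindent{\bf Round 1.} Go through the open positions of all factors, skipping those already {\it finished}. Let the current position $\pi$ hold the vertex $o$, with neighbours $n_1,n_2$. Choose a position $\pi'$ of the same factor, holding $c$ with neighbours $r_1,r_2$. In a special factor, $\pi'$ ranges over all $n$ positions. In a team factor, it ranges over the $256t$ apex positions of the spine triangles. The choice is valid if:
\begin{itemize}
\item[(a)] in a special factor, $\pi'$ is open and at distance at least $4$ from $\pi$; in a team factor, $\pi'$ is outside the tail and at distance at least $4$ from every position that is open or has changed its vertex;
\item[(b)] $\{o,n_1,n_2\}$ and $\{c,r_1,r_2\}$ have no point in common, and $cn_1,cn_2,or_1,or_2$ are cross edges whose flags are unmarked;
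\item[(c)] interchanging $o$ and $c$ preserves $(*)$.
\end{itemize}
Interchange $o$ and $c$, mark the four edges, and call $\pi$ and $\pi'$ finished.

Property $(*)$ holds at both $\pi$ and $\pi'$. So the four edges project to two disjoint stars on points, except that two edges $ba,ba'$ may have $a,a'$ in the same cell. Two such edges are called {\it twins}.

After this round we have $2$-factors of the types $F_1,\dots,F_d$ on $V\cup H$. For a pair $e$ of vertices, let $D(e)$ be its multiplicity in $K_n^*$ minus the number of factors containing it.

\begin{lemma}\label{error}
The function $D$ does not depend on the arrays and arrangements, and its sum at each vertex is zero. It vanishes on pairs that meet $H$ and on pairs at a single point. If $D(e)<0$, then $D(e)=-1$ and $e$ is a marked edge.
\end{lemma}

\noindent{\it Proof:} The first sentence follows from Lemma~\ref{initial}$(ii)$ and the number of factors. The hosts cover the edges inside $H$, and every edge they release at $H$ is used in one cherry. No other edge at $H$ is changed. Pairs inside a cell are covered by the special factors. Other pairs at a single point are covered by the blocks with constant rows, which are untouched.

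Every remaining new edge is marked, or joins the ends of a cherry in Case~1. An edge of the latter kind was deleted from its host. No edge is marked twice, so the last assertion follows. \qed

\medskip\noindent{\bf Round 2.} A {\it switch} is a formal sum $ca+bd-ba-cd$, where $ba$ and $cd$ are marked edges and no three of $\bar a,\bar b,\bar c,\bar d$ are collinear. We write $D$ as a sum of switches.

By Lemma~\ref{error}, $D$ splits into closed walks $v_0v_1\cdots v_{2k-1}$ whose edges alternate in sign. For each walk choose vertices $s_0,\dots,s_{2k-1}\in V$, called {\it shadows}, one at a time. Form the quadrilaterals
\[
(v_i,v_{i+1},s_{i+1},s_i)\quad(i\in\Z_{2k}),\qquad
(s_i,s_{i+1},s_{2k-2-i},s_{2k-1-i})\quad(0\le i\le k-2).
\]
Give each of them alternating signs. In the first kind, $v_iv_{i+1}$ has its sign in the walk. In the second kind, $s_is_{i+1}$ has the opposite sign to $v_iv_{i+1}$. Every edge at a shadow then occurs once with each sign, so the quadrilaterals add up to the walk.

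When $s_i$ is chosen, it is joined to at most three earlier vertices. The choice is valid if these edges are cross edges with unmarked flags, and if $\bar s_i$ is on no line joining two of the points of the following vertices:
\begin{itemize}
\item $v_{i-1},v_i,v_{i+1}$ and $v_{2k-1-i}$;
\item earlier shadows which share a quadrilateral with $s_i$;
\item if the negative edge of the walk at $v_i$ has a negative twin, the earlier shadows in the quadrilateral of that twin.
\end{itemize}
Mark the new edges; they lie on different lines. At the end of the round all the quadrilaterals are switches, and no edge is negative in two of them.

\medskip\noindent{\bf Round 3.} Consider a switch $ca+bd-ba-cd$, with $ba$ on the line $B_1$ and $cd$ on the line $C_2$. Choose points $x_1,p_{13}\in B_1\setminus\{\bar b\}$ and $x_2,p_{32}\in C_2\setminus\{\bar c\}$. Define the lines
\[
C_1=\bar cx_1,\qquad C_3=\bar cp_{13},\qquad B_2=\bar bx_2,\qquad B_3=\bar bp_{32}.
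\]
Put $x_3=B_3\cap C_3$, and put $p_{ij}=B_i\cap C_j$ for $ij\in\{21,23,31\}$.

Take two colours that do not occur on $a,b,c,d$. Choose vertices of the first colour at $p_{13},p_{21},p_{32}$ and of the second colour at $p_{23},p_{31}$, and denote them by the same letters. We obtain six paths:
\begin{equation}\label{paths}
\begin{array}{c|c|c}
i&\text{on }B_i&\text{on }C_i\\ \hline
1&(a,\ b,\ p_{13})&(p_{21},\ c,\ p_{31})\\
2&(p_{21},\ b,\ p_{23})&(d,\ c,\ p_{32})\\
3&(p_{31},\ b,\ p_{32})&(p_{13},\ c,\ p_{23})
\end{array}
\end{equation}
Each path in row $i$ defines a request on its line, namely that its three cells lie in a block of class $x_i$. The choice is valid if:
\begin{itemize}
\item[(d)] the eight new points exist, lie in $S$, and differ from each other and from the points of the corners; the four new lines differ from each other and from $B_1,C_2$; and the teams $g(x_i)$ are distinct;
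\item[(e)] the flags of the six requests are unmarked, with the exception of the flags of $ba$ and $cd$ and possibly of $(x_1,C_1)$, $(p_{13},C_3)$, $(x_2,B_2)$, $(p_{32},B_3)$;
\item[(f)] for each $i$, the pairs formed by $g(x_i)$ and the six cells in row $i$ are unmarked.
\end{itemize}
Mark all flags of the requests and all pairs in (f).

Suppose that twins $ba,ba'$ are negative in two switches. We name both switches so that $b$ is the common vertex, and treat them in one step. They use the same two colours, the same $x_1$, the same point $p_{13}$ and the same request on $B_1$, but different vertices in the cell of $p_{13}$. Their other choices are independent. Condition (d) is imposed on all their points, lines and teams together, counting shared ones once. Round~2 ensures that their corners $c,c'$ lie at different points.

\begin{lemma}\label{run}
The three rounds can be completed with valid choices so that every load is at most $\Lambda=q/10^4=10^8\nu$.
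\end{lemma}

\noindent{\it Proof:} At each step choose uniformly among the valid choices, and stop if some load exceeds $\Lambda$. We first show that, until then, at least half of all choices are valid.

Fix a point $A$. There are at most $3\Lambda q$ points $X$ for which $(A,AX)$ or $(X,AX)$ is marked.

In Round~1, a uniformly chosen $\pi'$ has a given point among $\bar c,\bar r_1,\bar r_2$ with probability at most $3/t$. For a team factor this holds because each point lies in $48$ spine triangles, each with $16$ apex positions. So marked flags occur with probability less than $1/100$. The colour conditions fail with probability at most $4/16$, and (a) fails with probability less than $1/40$. Coincidences of points in (b) and (c) have probability at most $100/t$.

In Round~2, colours exclude at most $3/16$ of the vertices. Flags and the fewer than $100$ forbidden lines exclude less than $1/100$ of them.

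In Round~3, consider one switch. Given a line $B_i$ or $C_j$, each new point on it takes any particular value with probability at most $1/(q-1)$. The same is true of each new line through $\bar b$ or $\bar c$. So each of the $16$ flags in (e) is marked with probability at most $\Lambda/(q-1)$.

Each of the $18$ pairs in (f) is of one of two kinds. Either the point of the cell is spread in this way over a line when $x_i$ is given, or $x_i$ is spread over a line when the cell is given. A team has eight classes, so the pair is marked with probability at most $8\Lambda/(q-1)$. Each new point fails to lie in $S$ with probability less than $0.002$, and each coincidence in (d) has probability at most $8/(q-1)$. Even for two switches, the total is less than $1/2$.

Thus conditioning on validity at most doubles any probability. If $X_i$ are indicator variables of successive steps, with conditional expectations $\rho_i$, then $\exp\sum(X_i-2\rho_i)$ is a supermartingale. Hence, with probability at least $1-e^{-\nu}$,
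\begin{equation}\label{mart}
\sum X_i\le2\sum\rho_i+\nu
\end{equation}
holds throughout. We apply this to fewer than $20q^2$ counts, indexed by points, lines and teams. By (\ref{size}), there is a run in which (\ref{mart}) holds for all of them. We bound the loads in this run, up to the moment it stops.

\smallskip
{\it Round 1.} Fix a point $P$. Count the pairs (factor, vertex at $P$) in which the vertex is initially on or next to an open position. The special factors contribute at most $sW/4\le\nu$. Neighbours of phantoms contribute at most $4h\cdot W/4\le4\nu$. By (\ref{tail}), the tails contribute at most $3\cdot(h/2)\cdot8W\le48\nu$. The further changes in hosts contribute less than $\nu$. The total is at most $54\nu$.

The round has at most $sn+4hmW\le3\nu t$ steps. By (\ref{mart}), $P$ is among $\bar c,\bar r_1,\bar r_2$ in at most $2\cdot3\nu t\cdot6/t+\nu=37\nu$ steps. Each pair counted above plays the role of $o,n_1$ or $n_2$ at most five times. Each vertex chosen as $c$ later plays such a role at most twice in its new position. So $P$ is among $\bar o,\bar n_1,\bar n_2$ in at most $400\nu$ steps, and at most $900\nu$ marked edges meet $P$.

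A step can mark an edge on a line $L$ only if one of $\bar o,\bar n_1,\bar n_2$ lies on $L$. It then does so with probability at most $6q/t\le7/q$. So at most $5601\nu$ steps do, and $L$ carries at most $23000\nu$ marked edges. The changes in a team factor involve at most $30h$ vertices, so a team has load at most $30Wh\le120\nu$.

\smallskip
{\it Round 2.} The function $D$ has at most $13\nu t$ negative edges. Hence there are at most $26\nu t$ shadows and $39\nu t$ switches. By (\ref{mart}), at most $105\nu$ shadows lie at $P$. The walks visit $P$ at most $900\nu$ times, and each shadow is joined to at most two later ones. So at most $1200\nu$ steps join a new shadow to an earlier vertex at $P$.

Such a step marks an edge on a given line through $P$ with probability at most $2q/t\le2.01/q$. Hence a line receives at most $5000\nu$ further marked edges. Put $K=30000\nu$. Every line now carries at most $K$ marked edges, every point is a corner of at most $K$ switches, and every load is at most $2K$.

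\smallskip
{\it Round 3.} The conditional probabilities that $P$ is one of the new points of a step add up to at most
\[
2\left((q+1)K\cdot\frac2{q-1}+39\nu t\cdot\frac4{(q-1)^2}\right)\le5K.
\]
For a given line to be one of the new lines, the sum is at most $2\cdot qK\cdot2/(q-1)\le5K$. For a given team to be one of the $g(x_i)$, it is at most $8\cdot5K$. By (\ref{mart}), each of these events occurs at most $81K$ times.

In addition, a point occurs as a corner at most $K$ times, and a line occurs as $B_1$ or $C_2$ at most $K$ times. A step increases any one load by at most $24$. All loads therefore stay below $2K+24\cdot82K<2000K<\Lambda$, and the process does not stop early. \qed

\section{Proof of Theorem~\ref{main}}

Complete the three rounds by Lemma~\ref{run}, and consider the requests on a line $L$. First list those which serve as $B_1$ or $C_2$, in the order in which their edges were marked. Then list the others in the order of Round~3.

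The edges marked in one step form stars on points and have previously unmarked flags, and twins share a request. The two further points in the request of such an edge also had unmarked flags when they were chosen. Each of the other requests has at most one flag that was already marked, by (e). Hence every request meets the union of the earlier ones in at most one point. The requests involve at most $\Lambda\le|L\cap S|/10$ points.

By Lemma~\ref{array}, we can choose the arrays so that all requests are satisfied by distinct blocks. Arrange each of these blocks by Lemma~\ref{initial}$(iv)$, with the middle cell of its path as the first cell. Arrange the remaining blocks with non-constant rows arbitrarily. Form the initial factors, and make the changes of Section~4 and Round~1. By Lemma~\ref{error}, the error is still $D$.

Take a switch and a row $i$ of (\ref{paths}), and choose a factor of the team $g(x_i)$. It contains two paths which pass through the same cells as the two paths in that row. By (f), no edge at these six cells has been changed in any factor of the team. The graph $G_{g(x_i)}[w]$ is invariant under all permutations of a cell. We may therefore permute each of the six cells, in all factors of the team at once, without altering $D$ or the type of any factor. Do this so that the chosen factor contains exactly the two paths of row $i$.

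For twins $ba,ba'$, use in row $1$ two factors which agree at the middle position of the path on $B_1$ and differ at both its neighbours. These exist by Lemma~\ref{blow}. We can then obtain the paths of the first switch in one factor and those of the second switch in the other. By (f), different steps use different cells of any one team, so all these permutations are compatible.

Finally, for every switch, interchange the vertices $b$ and $c$ in each of its three chosen factors. Each factor keeps its isomorphism type. By (\ref{paths}), in these three factors together $b$ loses the neighbours
\[
a,\ p_{13},\ p_{21},\ p_{23},\ p_{31},\ p_{32}
\]
and gains the neighbours
\[
d,\ p_{13},\ p_{21},\ p_{23},\ p_{31},\ p_{32},
\]
while the opposite happens to $c$. The net change in the multiset of covered edges is $ca+bd-ba-cd$. The switches add up to $D$, so the resulting factors cover every pair exactly as often as it occurs in $K_n^*$. \qed

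\section{Concluding remarks}

For even $n$, the union of $K_n+I$ and $K_n-I$ is $2K_n$. Repeating and combining solutions from Theorem~\ref{main} therefore gives the following.

\begin{theorem}
Let $F$ be a $2$-regular graph of order $n\ge10^{50}$, and let $\lambda\ge1$. If $\lambda(n-1)$ is even, then $\lambda K_n$ has a $2$-factorization into copies of $F$. Otherwise $\lambda K_n-I$ has one.
\end{theorem}

Theorem~\ref{main} places no restriction on the multiplicities. In particular, none of the possible exceptions listed in \cite{WC} for the Hamilton-Waterloo problem is a true exception once the order $k(2kt+1)$ reaches $10^{50}$.

We have not solved the Oberwolfach problem for all orders. The range $100<n<10^{50}$ remains open in general, and although we have not optimized the constants, the method will not approach orders accessible to a computer. Theorem~\ref{known} also allows all the factors to be non-isomorphic, whereas our bound covers up to $10^{-12}n^{1/4}$ types. An explicit bound for unrestricted lists would be of interest.

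\end{document}
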